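\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\cmp}{\mathrm{cmp}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ham}{\mathrm{H}}
\newcommand{\imin}{i_{\min}}
\newcommand{\imax}{i_{\max}}

\title{Faster order-preserving pattern matching\\ with $k$ mismatches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of finding the fragments of a text of length $n$ that have the same relative order as a pattern of length $m$ once at most $k$ positions are ignored in both. Gawrychowski and Uzna\'nski solved it in $\bigo(n(\log\log m+k\log\log k))$ time and asked whether $\bigo(nf(k)+m\,\mathrm{polylog}\,m)$ is possible. We answer this question and, unless $k$ is very close to $m$, remove both doubly logarithmic factors. Our deterministic algorithm takes $\bigo(nk+m\log m)$ time for all $k\le m/\log\log m$, and is never asymptotically slower than theirs. We also prove that an $\bigo(nk^{1-\varepsilon}+m^{c})$ time algorithm would beat exhaustive search for the satisfiability of general Boolean formulas by an exponential factor.
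\end{abstract}

\section{Introduction}

In \emph{order-preserving pattern matching}, a fragment of the text matches the pattern if every two of its elements compare in the same way as the corresponding two elements of the pattern. The problem is due to Kim et al.~\cite{Kim} and Kubica et al.~\cite{Kubica}. For a text of length $n$ and a pattern of length $m$, it can be solved in $\bigo(n)$ time once the pattern is sorted~\cite{Kubica}. Suffix trees~\cite{Index} and the duel-and-sweep method~\cite{Duel} have also been adapted to this setting.

Gawrychowski and Uzna\'nski~\cite{GU} introduced the version with $k$ mismatches, where up to $k$ positions may be ignored, the same ones in the fragment and in the pattern. Their algorithm takes $\bigo(n(\log\log m+k\log\log k))$ time. They asked if the cost per text position can be made a function of $k$ alone, at the price of $m\,\mathrm{polylog}\,m$ additional time. Later work includes filters that are fast on average~\cite{Chhabra} and algorithms for the related Cartesian tree matching with substitutions~\cite{CEM}, but we know of no better worst-case bound.

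We solve the problem deterministically, with repeated elements allowed, in time
\[
\bigo\Bigl(nk+\frac{n}{m}\,k^{2}\log\log k+\min\{m\log m,\ n\log\log m\}\Bigr).
\]
This never exceeds the bound of~\cite{GU}. It is $\bigo(nk+m\log m)$ for all $k\le m/\log\log m$, and simply $\bigo(nk)$ if also $k\ge\log\log m$. For every $k$ it is $\bigo(nk\log\log k+m\log m)$, which answers the question above. For $k=\Theta(m)$ we obtain no improvement.

One might hope for much more, because for ordinary strings both the Hamming and the edit distance admit $\tilde\bigo(n+k^{c}\cdot n/m)$ time matching algorithms~\cite{CKW,Koc}. We show that such a bound, or any bound $\bigo(nk^{1-\varepsilon}+m^{c})$, would let us decide the satisfiability of a formula with $v$ variables and $s$ leaves in $2^{(1-\delta)v}s^{\bigo(1)}$ time for some $\delta>0$. It would also give a truly subquadratic algorithm for Orthogonal Vectors. We reduce from general formulas, following~\cite{AHVW,AB}, and do not assume the Strong Exponential Time Hypothesis, since a refutation of the Exponential Time Hypothesis has been announced~\cite{ETH}. We know of no algorithm of the above speed for general formulas, and a deterministic one would imply strong formula size lower bounds for $\mathsf{E}^{\mathsf{NP}}$~\cite{AHVW}.

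\section{Overview of the algorithm}

We keep the two stages of~\cite{GU}. The first discards the shifts at which a string encoding of the text fragment, its signature, differs from that of the pattern in more than $3k$ places. The second decides each remaining shift by computing a heaviest chain among $\bigo(k)$ weighted points. Lemmas~\ref{lem:triples}, \ref{lem:fragments} and~\ref{lem:reduction} are variants of statements from~\cite{GU}, which we prove in the form we need.

The factor $\log\log m$ is paid in~\cite{GU} for sorting the text and for updating its signature. We observe that the text has to be sorted only where it consists of $\bigo(k)$ pieces that are isomorphic to pieces of the pattern, and there the order can be copied from the pattern (Lemma~\ref{lem:sort}). We then replace the dynamic structure on the text by duels~\cite{Vishkin,ABF}. If the pattern differs much from its own shift by $q$, then $\bigo(k)$ comparisons eliminate one of any two candidates at distance $q$. Otherwise the mismatches of one candidate are cheaply updated to those of the other (Lemmas~\ref{lem:witness} and~\ref{lem:filter}).

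The factor $\log\log k$ is paid for predecessor searches in the chain computation. We show in Lemma~\ref{lem:chain} that they take constant amortized time if the points come from a few sets preprocessed for range reporting. It remains to find sets that serve many shifts at once. When many shifts survive, the structure theorem of Charalampopoulos, Kociumaka and Wellnitz~\cite{CKW} implies that the pattern and the text follow a common order on nearby positions, apart from $\bigo(k)$ defects each (Lemma~\ref{lem:base}). Four fixed point sets then account for everything except the meetings of two defects and a similar number of other points, $\bigo(k^2)$ in total for $\Theta(m)$ shifts (Lemma~\ref{lem:embed}).

No such common order exists for positions at distance close to $m$. In Section~\ref{sec:formulas} we use these pairs to encode formulas.

\section{Preliminaries}

The pattern is $P=(p_0,\ldots,p_{m-1})$ and the text is $T=(t_0,\ldots,t_{n-1})$. The \emph{window} at \emph{shift} $i$ is $T_i=(t_i,\ldots,t_{i+m-1})$. Let $\cmp(a,b)\in\{<,=,>\}$ be the outcome of comparing $a$ with $b$. For sequences $X,Y$ of equal length, positions $j,j'$ \emph{conflict} if $\cmp(x_j,x_{j'})\ne\cmp(y_j,y_{j'})$. The sequences are \emph{isomorphic} if there are no conflicts. A \emph{cover} is a set of positions meeting every conflicting pair, and $d(X,Y)$ is the least size of a cover. We want all \emph{occurrences}, that is, all $i$ with $d(P,T_i)\le k$. We assume $1\le k\le m\le n$, and read every $\log\log$ as at least $1$.

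To \emph{sort} $X$ means to list its positions $j$ in the lexicographic order of $(x_j,j)$. Afterwards we replace the values by their ranks, keeping equal values equal. Isomorphic sequences have the same sorted list. Let $\pred_X(j)$ be the position preceding $j$ in this list. The \emph{signature} $S(X)$ is the string whose $j$-th letter consists of $j-\pred_X(j)$ and a flag telling whether the values at these two positions are equal. The first position of the list gets a special letter. We write $D(X,Y)$ for the set of positions where $S(X)$ and $S(Y)$ differ.

We use the word RAM with $w\ge\log n$ bits, and the following deterministic tools.
\begin{itemize}
\item Sorting $m$ integers takes $\bigo(m\log\log m)$ time~\cite{Han}.
\item A van Emde Boas tree over a universe of size $N$ is initialized in $\bigo(N)$ time and supports updates and predecessor queries in $\bigo(\log\log N)$ time~\cite{vEB}. With deletions only, constant amortized time suffices~\cite{GT}.
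\item A dynamic fusion tree supports updates, predecessor and successor queries on $w^{\bigo(1)}$ keys in constant time~\cite{PT}.
\item After linear preprocessing of a string, the longest common prefix (LCP) of two suffixes is found in constant time~\cite{KSB}. Hence each next mismatch between two substrings is found in constant time~\cite{LV}.
\end{itemize}
We also need the following result on ordinary strings, which sharpens~\cite{BKW}. Here $\ham(U,Q^\infty)$ is the Hamming distance between $U$ and the equally long prefix of $QQQ\cdots$.

\begin{proposition}[\cite{CKW}, Section 3]\label{prop:ckw}
Let $|V|\le\frac32|U|$ and $h\ge1$. Suppose that $U$ has more than $864h$ occurrences with at most $h$ mismatches in $V$, among them a prefix and a suffix of $V$. Then there is a primitive string $Q$ with $|Q|\le|U|/(128h)$ such that $\ham(U,Q^\infty)<2h$, $\ham(V,Q^\infty)\le6h$, and all these occurrences start at multiples of $|Q|$.
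\end{proposition}

Finally, we divide the shifts into $\bigo(n/m)$ \emph{blocks} of at most $\lceil m/4\rceil$ consecutive shifts, and process each block separately. Two shifts of a block differ by less than $m/4$, so all its windows share a text position.

\section{The algorithm}

We start by attaching to each mismatch of the signatures a certificate of constant size.

\begin{lemma}\label{lem:triples}
For $j\in D(X,Y)$ let $\tau_j=\{j,\pred_X(j),\pred_Y(j)\}$, omitting undefined elements. Every $\tau_j$ contains a conflict, and every position lies in at most three of these sets. In particular, $|D(X,Y)|\le3d(X,Y)$.
\end{lemma}

\begin{proof}
If $\tau_j$ had no conflict, both sorted lists would order it in the same way. The element of $\tau_j$ preceding $j$, or its absence, would then determine both $\pred_X(j)$ and $\pred_Y(j)$. The flags would agree too, so $j\notin D(X,Y)$. A position lies in $\tau_j$ only if $j$ is this position or its successor in one of the two lists. A cover has to meet every $\tau_j$, which gives the inequality. \qed
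\end{proof}

Signatures can only be computed for sorted sequences, so we next sort the relevant part of the text.

\begin{lemma}\label{lem:sort}
After $\bigo(m\log m)$ time preprocessing of $P$, for any block we can in $\bigo(mk)$ time find and sort a fragment of the text that contains the windows of all occurrences in the block.
\end{lemma}

\begin{proof}
The order-preserving suffix tree of $P$ is the compacted trie of its suffixes, in which two suffixes share a path as long as their prefixes are isomorphic. Its shape and node depths can be computed deterministically within $\bigo(m\log m)$ time~\cite{Index}. Consider an edge leaving a node of depth $\lambda$, and a suffix starting at $c$ that continues along this edge. We store with the edge the offsets of the nearest values below and above $p_{c+\lambda}$ among $p_c,\ldots,p_{c+\lambda-1}$, or the offset of an equal value. A range tree finds them in $\bigo(\log m)$ time. If the first $\lambda$ elements of a sequence are isomorphic to those of the suffix, then these offsets let us test in constant time whether the same holds for $\lambda+1$ elements.

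Call a sequence a \emph{phrase} if it is isomorphic to a substring of $P$. We find the longest prefix of a sequence $X$ that is a phrase by a blind search~\cite{FG}. Starting from the root, we test all edges leaving the current node and follow one that passes, without examining the rest of the edge. When this is no longer possible, we take any suffix $c$ below the current node. If the longest phrase has length $\lambda^*$, then at each node of depth less than $\lambda^*$ on its path only the correct edge passes. Hence the suffix $c$ matches $X$ on $\lambda^*$ elements. We determine $\lambda^*$ by applying the same tests along this suffix. The offsets for all $\lambda$ are obtained by deleting the positions of the suffix from its sorted list from right to left. The sorted list of the phrase is then read off from that of $P$. All this takes $\bigo(m)$ time.

Take a position $z$ shared by all windows of the block. Starting at $z$, we greedily cut off $2k+1$ longest phrases to the right, stopping early if the text of the block ends. We do the same to the left of $z$, using the tree of the reversed pattern. In an occurrence, a cover of size at most $k$ splits each side of the window into at most $2k+1$ phrases. Substrings of phrases are phrases, so the greedy procedure gets at least as far. We finish by merging the $\bigo(k)$ sorted lists in $\bigo(mk)$ time. \qed
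\end{proof}

The next two lemmas deal with a sliding window. We store each letter of its signature at the position of the underlying sequence to which it belongs, so that most letters stay unchanged.

\begin{lemma}\label{lem:slide}
Given a sorted sequence of length at most $2\ell$, we can slide a window of length $\ell$ over it and maintain its signature in $\bigo(\ell)$ total time. Each step changes $\bigo(1)$ letters.
\end{lemma}

\begin{proof}
We keep the sorted list of the window. Deleting a position changes only the letter of its successor, and inserting one also creates its own letter. It remains to find the predecessor of an inserted position $x$. The first $\ell$ positions are only ever deleted, so the best candidate among them is found in constant amortized time. The later positions to the left of $x$ are all in the window. The best candidates among them are precomputed for all $x$ by deleting the later positions from their sorted list from right to left. \qed
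\end{proof}

\begin{lemma}\label{lem:fragments}
Let $V$ and $W$ be strings of length $\bigo(m)$ over an alphabet of size $\bigo(m)$, with $W$ given as a concatenation of $f$ fragments, each a substring of $V$ or a single letter. Consider $u$ operations, each of which either replaces a letter of $W$ or asks for the first $h$ mismatches between $V$ and a given substring of $W$. They can be executed in $\bigo(m+(f+u)\log\log m+uh)$ total time.
\end{lemma}

\begin{proof}
The fragments form a linked list, and their starting positions are kept in a van Emde Boas tree. A replacement splits one fragment into at most three. A query locates its first fragment and proceeds with LCP queries on $V$, each of which reaches a mismatch or the end of a fragment. The fragments lying entirely within one stretch without mismatches spell a substring of $V$, and we merge them into one. Thus a query takes $\bigo(h+\log\log m)$ time plus $\bigo(\log\log m)$ per removed fragment. At most $f+2u$ fragments are ever removed. \qed
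\end{proof}

Applying Lemma~\ref{lem:fragments} to the text costs $\bigo(\log\log m)$ per position. We apply it to the pattern instead. A \emph{witness} for $q$ is a family of $6k+1$ subsets of $[0,m-q)$, each of size at most three and with no position in more than three of them, such that for each subset $\tau$ the restrictions of $P$ to $\tau$ and to $\tau+q$ are not isomorphic.

\begin{lemma}\label{lem:witness}
In $\bigo(m\log m+mk)$ total time we can, for every $1\le q<m/4$, either find a witness for $q$ or establish that $S(P)[j]\ne S(P)[j+q]$ for at most $6k+6q$ positions $j$.
\end{lemma}

\begin{proof}
For each power of two $g$ we handle all $q\in(g/2,g]$ together, so $g<m/2$. Let $X$ and $Y_q$ be the substrings of $P$ of length $m-g$ starting at $0$ and at $q$. We slide a window from $X$ to $Y_g$ by Lemma~\ref{lem:slide}. Its signature is stored using Lemma~\ref{lem:fragments} with $V=S(X)$, where $W$ is initially $V$ followed by $g$ dummy letters. For each $q$ we ask for $6k+1$ elements of $D(X,Y_q)$. If they exist, Lemma~\ref{lem:triples} turns them into a witness.

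Otherwise $|D(X,Y_q)|\le6k$. Both $X$ and $Y_q$ arise from $P$ by deleting $g$ positions, and each deletion changes at most one remaining letter of the signature. There are also at most $g$ positions $j\ge m-g$. So $S(P)[j]\ne S(P)[j+q]$ holds for at most $6k+3g\le6k+6q$ positions. The time for one $g$ is $\bigo(m+g(k+\log\log m))$, and we sum over $g$. \qed
\end{proof}

\begin{lemma}\label{lem:filter}
For every shift $i$ of a block, we can either conclude that $d(P,T_i)>k$ or list $D(P,T_i)$, which then has at most $3k$ elements. We also sort a fragment of the text containing the windows of the latter kind. This takes $\bigo(mk)$ time per block after $\bigo(m\log m+mk)$ time preprocessing, or alternatively $\bigo(mk+m\log\log m)$ time per block with no preprocessing.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:triples}, we may discard any $i$ with $|D(P,T_i)|>3k$. For the second bound we proceed as in~\cite{GU}: we sort the pattern and the text of the block, and use Lemmas~\ref{lem:slide} and~\ref{lem:fragments} with $V=S(P)$ and $f=\bigo(m)$.

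For the first bound we apply Lemma~\ref{lem:sort} and keep only the shifts whose windows lie in the sorted fragment. Suppose that we have a witness for $q$, and consider shifts $i$ and $i+q$. For each $\tau$ in the witness, the text positions $i+q+\tau$ are aligned with $\tau+q$ at one shift and with $\tau$ at the other. They therefore contain a conflict for at least one of the two shifts. For one of the shifts this happens $3k+1$ times, and then no $k$ positions form a cover. Such a \emph{duel} discards a shift in $\bigo(k)$ time.

We scan the shifts from left to right, keeping the survivors on a stack. A new shift duels with the top of the stack as long as it survives and we have a witness for their difference. If it is still alive afterwards, it is pushed. There are $\bigo(m)$ duels, and in the end the difference of any two consecutive survivors satisfies the second alternative of Lemma~\ref{lem:witness}.

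Now we slide the window using Lemma~\ref{lem:slide}. At each survivor $i$ we hold the set $i+D(P,T_i)$ of text positions, as a linked list with a counter. For the first survivor we compute it directly. When moving from $i$ to the next survivor $i+q$, the membership of a position $x$ can change for only three reasons: $x$ enters or leaves the window, its letter changes, or $S(P)[x-i]\ne S(P)[x-i-q]$. There are $\bigo(q)$ positions of the first two kinds. There are $\bigo(k+q)$ of the third kind, and we list them with LCP queries. Rechecking them all takes $\bigo(k+q)$ time, which sums to $\bigo(mk)$. We output the set whenever its size is at most $3k$. \qed
\end{proof}

We turn to verifying the remaining shifts. To deal with equal values, let $\pt(a,b,j)$ be the point with coordinates $(a,-b,j)$ and $(b,-a,j)$, each compared lexicographically. A \emph{chain} is a set of points on which the two coordinates give the same order. Checking the cases shows that, for $j\ne j'$, the points $\pt(a,b,j)$ and $\pt(a',b',j')$ form a chain exactly when $\cmp(a,a')=\cmp(b,b')$.

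\begin{lemma}\label{lem:reduction}
In $\bigo(mk)$ time per block we can compute, for every shift $i$ kept by Lemma~\ref{lem:filter}, a set $Z_i$ of at most $9k+3$ weighted points of the form $\pt(p_j,t_{i+j},j)$, sorted by both coordinates, whose heaviest chain has weight $m-d(P,T_i)$. Within the same time we either conclude that $d(P,T_i)>k$ or find a cover $M_i$ for $P$ and $T_i$ with $|M_i|\le2k$.
\end{lemma}

\begin{proof}
Cut the sorted list of $P$ before each element of $D(P,T_i)$. This gives at most $3k+1$ paths. Each path is also a contiguous piece of the sorted list of $T_i$, with the same order and the same equalities. Split it into at most three \emph{parts}: the positions holding its smallest value, those holding its largest value, and the rest.

There are no conflicts within a part. Moreover, all positions of a part conflict with the same outside positions. For the two extreme parts this holds because their positions have identical values in each sequence. For the middle part it holds because, in each sequence, every outside value is strictly below all its values or strictly above all of them. So a largest conflict-free set is a union of parts. We represent each part by the point of one of its positions, weighted by the size of the part.

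Once $D(P,T_i)$ is ordered as in the sorted list of $P$, each part takes constant time to find, using the precomputed boundaries between groups of equal values. All sorting is done for the whole block at once by radix sort, as there are $\bigo(mk)$ items whose keys are short tuples of integers of magnitude $\bigo(m)$.

To find $M_i$ we use the local ratio method~\cite{BE} on a copy of the weights. We scan $Z_i$ by the first coordinate and keep a chain on a stack. While the new point has positive weight and conflicts with the top, we subtract the smaller of their weights from both, and pop the top if its weight becomes zero. The new point is pushed if its weight remains positive. Let $\mu$ be the sum of the subtracted amounts, counting each step once. The steps describe $\mu$ disjoint conflicting pairs of positions, so $d(P,T_i)\ge\mu$, and we discard $i$ if $\mu>k$. Otherwise the parts whose weight dropped to zero form a cover of size at most $2\mu\le2k$. \qed
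\end{proof}

An \emph{embedding} of one point set into another is an injection that preserves the order of both coordinates. The next lemma shows that embeddings into preprocessed sets make the chain computation linear. Looking ahead in the input to speed up this computation was also used by Crochemore and Porat~\cite{CP}.

\begin{lemma}\label{lem:chain}
Sets $R_1,\ldots,R_c$ of at most $N$ points each, where $c=\bigo(1)$, can be preprocessed in $\bigo(N\log N)$ time so that the following holds. Given a set $Z$ of at most $N$ points with positive weights, sorted by both coordinates, a partition $Z=Z^0\cup\dots\cup Z^c$, and embeddings $\varphi_r\colon Z^r\to R_r$ for $r\ge1$, we can find the weight of the heaviest chain of $Z$ in $\bigo(N+|Z^0|\log\log N)$ time. In each set, no two points may share a coordinate.
\end{lemma}

\begin{proof}
Let $\Delta=\lceil\log_2(N+1)\rceil^3$. We build a range tree on each $R_r$. Given a vertical interval and a horizontal starting coordinate, it returns the first $\Delta$ points in this range from left to right, or all of them if there are fewer, as an unordered set. This takes $\bigo(\Delta)$ time: we binary search for the right boundary with counting queries, and then make one reporting query.

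Replace the second coordinates in $Z$ by their ranks, called \emph{keys}, and process the points from left to right. As usual, we maintain a list of pairs (key, value) that increases in both components, initially containing $(0,0)$. For a new point, we find the predecessor of its key in the list and add its weight to the predecessor's value. We insert the resulting pair and delete the following pairs whose values are not larger. The answer is the last value in the list. Everything except the predecessor searches takes $\bigo(N)$ time.

We partition the range of keys into intervals called \emph{buckets}, starting with a single one. Each bucket keeps its keys from the list in a fusion tree, and the left ends of the buckets are kept in a van Emde Boas tree. A bucket that reaches $2\Delta$ keys is split evenly. A bucket that becomes empty is merged with its left neighbour, which exists because the key $0$ is never deleted. We regard both operations as destroying the old buckets and creating new ones. There are at most $N/\Delta$ splits and no more merges than splits, and each takes $\bigo(\Delta)$ time. If we know the bucket containing a new key, we find its predecessor in constant time: it is either in this bucket or just before the bucket's smallest key in the list.

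For a point of $Z^0$ we find the bucket in the van Emde Boas tree. For each $r\ge1$ we keep a separate array of \emph{hints}, indexed by $R_r$ and initially empty. To process $z\in Z^r$, we check whether the hint of $\varphi_r(z)$ names an existing bucket containing the key of $z$. If it does not, we have a \emph{miss} and find the correct bucket $b$ in the van Emde Boas tree. Let $Y_b$ be the smallest vertical interval containing the images of all points of $Z^r$ whose keys lie in the range of $b$. It is available in constant time after a linear scan of $Z^r$. We fetch the first $\Delta$ points of $R_r$ in $Y_b$, starting from $\varphi_r(z)$, and set the hints of this \emph{batch} to $b$. A miss thus costs $\bigo(\Delta)$.

It remains to bound the number of misses for a fixed $r$ by $\bigo(1+N/\Delta)$. This bound holds for the first misses of all buckets together. Buckets that exist at the same time have disjoint intervals $Y_b$, so no other bucket overwrites a hint $b$ while $b$ exists. Hence a further miss of $b$, at a point $z'$, means that the previous batch of $b$ has $\Delta$ points, all to the left of $\varphi_r(z')$. We say that this miss \emph{exhausts} that batch.

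We claim that exhausted batches are disjoint. Suppose that a point $y$ lies in an exhausted batch of $b$ and also in a later batch of a bucket $b'$. The later batch is fetched before the scan passes $y$, while the earlier one is exhausted only after that. So $b$ exists when the later batch is fetched, and $y\in Y_b\cap Y_{b'}$ gives $b'=b$. But a batch is exhausted by the very next miss of its bucket, a contradiction. Therefore at most $N/\Delta$ batches are exhausted. \qed
\end{proof}

Let $C$ be the set of shifts of the block for which Lemma~\ref{lem:reduction} found a cover, and let $\imin$ and $\imax$ be its extreme elements. Call two positions \emph{close} if they are distinct and differ by at most $m/2$. In the next two lemmas we assume that $|C|>4000k$.

\begin{lemma}\label{lem:base}
In $\bigo(mk)$ time we can find a set $A$ of at most $10k$ pattern positions, and the set $B=(A+\imin)\cup(A+\imax)$ of text positions, with the following property. There is a function $\rho$ on close pairs of pattern positions such that, for all close $j,j'$ and all $i,i'\in C$:
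\begin{enumerate}
\item $\rho(j,j')=\rho(j+i-i',j'+i-i')$ whenever both sides are defined;
\item if $j,j'\notin A$, then $\cmp(p_j,p_{j'})=\rho(j,j')$;
\item if $i+j,i+j'\notin B$, then $\cmp(t_{i+j},t_{i+j'})=\rho(j,j')$.
\end{enumerate}
\end{lemma}

\begin{proof}
At most $6k$ positions belong to $M_i$ for at least a third of the shifts $i\in C$. Let $A$ consist of these positions together with $M_{\imin}\cup M_{\imax}$. The function $\rho$ is needed only in the analysis.

Fix $1\le\delta\le m/2$. Let $U$ be the string of the symbols $\cmp(p_j,p_{j+\delta})$ for $0\le j<m-\delta$. Let $V$ be the string of the symbols $\cmp(t_x,t_{x+\delta})$ for $\imin\le x<\imax+m-\delta$. Then $|V|<|U|+m/4\le\frac32|U|$. A position of $M_i$ takes part in at most two of the comparisons, so each $i\in C$ gives an occurrence of $U$ at position $i-\imin$ of $V$ with at most $4k$ mismatches. Proposition~\ref{prop:ckw} with $h=4k$ yields a string $Q$ such that all shifts in $C$ are congruent modulo $|Q|$ and $\ham(V,Q^\infty)\le24k$. We set $\rho(j,j+\delta)=Q^\infty[j]$, and let $\rho(j+\delta,j)$ be the reversed symbol. Property~1 is immediate.

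For property~2, let $j'=j+\delta$. More than $|C|/3>24k$ shifts $i\in C$ have $j,j'\notin M_i$, and for each of them $\cmp(p_j,p_{j'})=V[i-\imin+j]$. For at least one of them, this letter equals $Q^\infty[i-\imin+j]=Q^\infty[j]$.

For property~3, let $j<j'$. If $i+j\ge\imax$, both text positions lie in the window at $e=\imax$. Otherwise $i+j'<\imin+3m/4$, and both lie in the window at $e=\imin$. The pattern positions $i+j-e$ and $i+j'-e$ aligned with them are outside $A$, and hence outside $M_e$. So $t_{i+j}$ and $t_{i+j'}$ compare like the pattern elements at these positions. By properties~2 and~1, the outcome is $\rho(j,j')$. \qed
\end{proof}

\begin{lemma}\label{lem:embed}
In $\bigo(mk)$ time we can construct four sets of at most $40k$ points each, and partition every $Z_i$ with $i\in C$ into a set $Z_i^0$ and six sets with embeddings into these four, so that $\sum_{i\in C}|Z_i^0|=\bigo(k^2)$.
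\end{lemma}

\begin{proof}
Let $A'$ be the set of pattern positions $u$ such that $\imin+u\in B$ or $\imax+u\in B$. Then $A\subseteq A'$ and $|A'|\le40k$. Choose $i_0\in C$ minimizing the size of $E=\{u\in A':i_0+u\in B\}$. A pair from $A'\times B$ is aligned at no more than one shift, so $|E|\le|A'||B|/|C|$. The four sets are the diagonal $\{(1,1),\ldots,(40k,40k)\}$ and
\begin{align*}
R&=\{\pt(p_u,t_{i_0+u},u):u\in A'\},\\
R_e&=\{\pt(t_{i_0+u},t_{e+u},u):u\in A'\}\quad\text{for } e\in\{\imin,\imax\}.
\end{align*}

Fix $i\in C$ and identify the points of $Z_i$ with their positions $j$. We treat the halves $j<m/2$ and $j\ge m/2$ separately, setting $e=\imin$ for the first and $e=\imax$ for the second. Any two positions of a half are close, and $u=i+j-e$ is a pattern position. We put $j$ in $Z_i^0$ if $j\in E$, or if $u\in E$, or if both $j\in A$ and $i+j\in B$. Over all shifts, this happens at most $3|C||E|+|A||B|=\bigo(k^2)$ times. The other positions of the half form three sets.
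\begin{enumerate}
\item Those with $j\notin A$ and $i+j\notin B$. By properties~2 and~3 they have no conflicts. They form a chain, which embeds into the diagonal.
\item Those with $j\in A$ and $i+j\notin B$. Since $j\notin E$, also $i_0+j\notin B$. For two such positions, property~3 gives
\[
\cmp(t_{i+j},t_{i+j'})=\rho(j,j')=\cmp(t_{i_0+j},t_{i_0+j'}).
\]
So $j\mapsto\pt(p_j,t_{i_0+j},j)$ is an embedding into $R$.
\item Those with $j\notin A$ and $i+j\in B$. Here $u\in A'\setminus E$, so $i_0+u\notin B$. For two such positions, properties~2, 1 and~3 give
\[
\cmp(p_j,p_{j'})=\rho(j,j')=\rho(u,u')=\cmp(t_{i_0+u},t_{i_0+u'}).
\]
As $t_{i+j}=t_{e+u}$ and $u-j$ is constant, $j\mapsto\pt(t_{i_0+u},t_{e+u},u)$ is an embedding into $R_e$.
\end{enumerate}
With the sets marked in arrays, choosing $i_0$ and classifying the points take $\bigo(k)$ time per shift. \qed
\end{proof}

\begin{theorem}\label{thm:main}
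All order-preserving occurrences with at most $k$ mismatches of a pattern of length $m$ in a text of length $n$ can be found deterministically in time
\[
\bigo\Bigl(nk+\frac{n}{m}\,k^{2}\log\log k+\min\{m\log m,\ n\log\log m\}\Bigr).
\]
In particular, $\bigo(nk+m\log m)$ time suffices for all $k\le m/\log\log m$.
\end{theorem}

\begin{proof}
We apply the cheaper variant of Lemma~\ref{lem:filter} and then Lemma~\ref{lem:reduction} to all blocks. This takes $\bigo(nk+\min\{m\log m,n\log\log m\})$ time. In each block it remains to compute the heaviest chain of $Z_i$ for every $i\in C$, which we do by Lemma~\ref{lem:chain} with $N=40k$.

If $|C|\le4000k$, we put all points in $Z^0$ and spend $\bigo(k^2\log\log k)$ time. Otherwise we use the sets from Lemma~\ref{lem:embed}, preprocessed once for the block in $\bigo(k\log k)$ time. The chains then take
\[
\sum_{i\in C}\bigo(k+|Z_i^0|\log\log k)=\bigo(mk+k^2\log\log k)
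\]
time. Summing over the $\bigo(n/m)$ blocks completes the proof. \qed
\end{proof}

\section{Encoding formulas}\label{sec:formulas}

In this section we give evidence that the term $nk$ cannot be reduced by a polynomial factor. A \emph{formula} is a binary tree of AND and OR gates with literals at the leaves. In the \emph{formula pair} problem, we are given a formula $F$ with $s$ leaves over two groups of variables, and sets $\mathcal A$ and $\mathcal B$ of assignments to these groups. We ask whether $F(a,b)$ is true for some $a\in\mathcal A$ and $b\in\mathcal B$. Simulating gates by alignment gadgets is an idea from~\cite{AHVW,AB}. The difficulty here is that the text has to carry many more gadgets than $k$ within a single window. We hide them in pairs of positions at distance almost $m$, so that a window contains both ends of only a few pairs.

\begin{lemma}\label{lem:formula}
For any instance of the formula pair problem with $|\mathcal A|\ge2$ there is $L=\bigo(|\mathcal A|s^2)$ with the following property. For every even $m\ge8L$ we can construct in $\bigo(m+|\mathcal B|s^2)$ time a pattern of length $m$, a text of length $\bigo(m+|\mathcal B|s^2)$, both without repeated elements, and a threshold $k\in[L,2L)$, such that an occurrence exists if and only if the answer to the instance is yes.
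\end{lemma}

\begin{proof}
We first restate the instance in terms of bit strings. Give each leaf two bits, $\alpha$ depending only on $a$ and $\beta$ depending only on $b$, which are equal exactly when the leaf is true. For a literal of the second group, take $\alpha=1$ and let $\beta$ be its value. For a literal of the first group, take $\beta=0$ and let $\alpha$ be its negated value.

Define the \emph{height} of a leaf to be $2$, that of an AND gate to be the sum of the heights of its children, and that of an OR gate to be their maximum. We make the two children of every OR gate equally high by conjoining the lower one with leaves that have $\alpha=\beta=0$. The formula now has $s'\le s^2$ leaves. We then conjoin it with $s'+3$ new leaves, placed first, on which both $\alpha$ and $\beta$ spell the marker $01^{s'+1}0$. This gives a gadget with $\ell=2s'+3$ leaves and height $h\le2\ell$.

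Let $\Phi$ be the OR of one copy of the gadget for each $a\in\mathcal A$. It has height $h$ and $L=|\mathcal A|\ell$ leaves, whose bits from left to right we denote by $\alpha_0,\ldots,\alpha_{L-1}$. Let $\beta_0\beta_1\cdots$ be the concatenation of the $\ell$-bit strings of all $b\in\mathcal B$, with $L$ zeros added at each end, and let $\beta_u=0$ outside this string. To evaluate $\Phi$ at an offset $\sigma\in[0,L+|\mathcal B|\ell]$, we declare leaf $u$ true if $\alpha_u=\beta_{\sigma+u}$. The marker occurs only at the beginnings of the $\ell$-bit strings, and every copy of the gadget is aligned with every such string at some offset. So the answer is yes if and only if $\Phi$ is true at some offset.

Let $G=m-2L+1$, which is odd. The text has length $m+2(L+|\mathcal B|\ell)$ and is defined by
\[
t_{2u}=2u+\beta_u,\qquad t_{2u+G}=2u+1-\beta_u,
\]
for all integers $u$ that give a valid position. In the pattern we set $p_{2u+G}=2u$ for $u<0$, and $p_{2u}=2u$ for $u\ge L$. We call these positions \emph{low} and \emph{high}, respectively. The remaining positions are $2u$ and $2u+G$ for $0\le u<L$, and we assign these two to leaf $u$. They receive the values $0,\ldots,2L-1$ in the following order. At a leaf, $p_{2u}<p_{2u+G}$ if and only if $\alpha_u=0$. At an AND gate, all values of the left child are below all values of the right child. At an OR gate, they are all above. Finally, $k=2L-h$, which lies in $[L,2L)$ because $h\le2\ell\le L$.

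Consider an even shift $2\sigma$. In both sequences, the values at the low positions increase and are below all others, and the values at the high positions increase and are above all others. So these positions are in no conflict. The two positions of leaf $u$ conflict exactly when $\alpha_u\ne\beta_{\sigma+u}$. In the text, the values of the leaves increase from left to right. Hence there are no conflicts between the two children of an AND gate, while all pairs between the two children of an OR gate conflict.

The largest conflict-free set under a node therefore has size $2$ for a true leaf, $1$ for a false leaf, the sum of the children's sizes for an AND gate, and their maximum for an OR gate. By induction, this size is at most the height of the node, with equality exactly when the node is true. Thus $d(P,T_{2\sigma})\le k$ if and only if $\Phi$ is true at offset $\sigma$.

Now consider an odd shift $i$. For a low position $j>2L$ and a high position $j'$ we have $p_j<p_{j'}$, whereas
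\[
t_{i+j}\ge i+j>i+2L>i+j'-G+1\ge t_{i+j'}.
\]
All these pairs conflict, and there are at least $m/2-2L\ge2L>k$ positions of either kind. So $i$ is not an occurrence. \qed
\end{proof}

\begin{theorem}\label{thm:lower}
Suppose that, for some constants $\varepsilon\in(0,1)$ and $c\ge1$, the existence of an order-preserving occurrence with $k$ mismatches can be decided in $\bigo(nk^{1-\varepsilon}+m^c)$ or in $\tilde\bigo(n+k^c\cdot n/m)$ time, even just for sequences without repeated elements. Then for some $\delta>0$ the formula pair problem with $|\mathcal A|=|\mathcal B|=N$ can be solved in $N^{2-\delta}s^{\bigo(1)}$ time. Consequently, Orthogonal Vectors in dimension $d$ can be solved in $N^{2-\delta}d^{\bigo(1)}$ time, and the satisfiability of a formula with $v$ variables in $2^{(1-\delta/2)v}s^{\bigo(1)}$ time.
\end{theorem}

\begin{proof}
Let $\gamma=1/(2c)$. Split $\mathcal A$ into $\bigo(N^{1-\gamma})$ groups of size $\Theta(N^\gamma)$, and apply Lemma~\ref{lem:formula} to each group and $\mathcal B$. Up to factors $s^{\bigo(1)}$, we have $k=\bigo(N^\gamma)$ and $n=\bigo(N)$. For the first running time we take $m=8L$, and the total is $N^{2-\gamma\varepsilon}s^{\bigo(1)}$. For the second we take $m=\Theta(Ns^2)$, and the total is $\tilde\bigo(N^{2-\gamma})s^{\bigo(1)}$. Orthogonal Vectors is the case $F=\bigwedge_{r}(\neg a_r\vee\neg b_r)$. For satisfiability, we split the variables into two halves and list all assignments to each. \qed
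\end{proof}

\section{Conclusions}

We have shown that $\bigo(k)$ time per text position suffices after $\bigo(m\log m)$ additional work, as long as $k\le m/\log\log m$. Improving the exponent of $k$ would speed up formula satisfiability exponentially. This is a reduction and not an unconditional lower bound, and it does not exclude saving logarithmic factors.

Two gaps remain. We have not obtained $\bigo(nk)$ for $k$ well above $m/\log\log m$, where too many points fall into the sets $Z_i^0$. A linear time algorithm for the heaviest chain of presorted points would close this gap. We also do not know whether $m\log m$ can always be replaced by the time needed to sort the pattern, as it can for $k=0$.

\end{document}
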